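# Interval-closed set rowmotion on $[2]\times[n]$: a short proof by rotating a polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafrenière, Lewis, McNicholas, Striker and Welch classified the rowmotion orbits on interval-closed sets of $[2]\times[n]$ and proved that signed cardinality is homomesic for odd $n$. We give a short, self-contained proof of both results. As long as both rows are occupied, rowmotion is rotation of a chord diagram in an $(n+3)$-gon. The remaining orbits are read off from one first-return map, and one telescoping identity evaluates the signed cardinality on every orbit. We also derive their global formula for rowmotion directly from the definition.

## 1. Introduction

A subset $I$ of a finite poset $P$ is *interval-closed* if $u<v<w$ and $u,w\in I$ imply $v\in I$. The *toggle* at $x$ replaces $I$ by $I\triangle\{x\}$ if that set is interval-closed, and otherwise does nothing [S]. *Rowmotion*, written $\operatorname{Row}$, is the bijection that applies all toggles in the reverse order of a linear extension [E].

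Write $\Delta X$ and $\nabla X$ for the order ideal and filter generated by $X$. Write $\operatorname{Inc}X$ for the set of elements incomparable with every element of $X$. On $[2]\times[n]$, the *signed cardinality* is $\operatorname{sc}(I)=\sum_{(i,j)\in I}(-1)^{i+j}$.

We prove the three main theorems of [L], numbered 1.1–1.3 there.

**Theorem A.** *Let $I$ be interval-closed in a finite poset. Put $C=\operatorname{Min}(\nabla I-I)$ and $M=\operatorname{Min}(I)\cap\Delta C$. Then*
$$\operatorname{Row}(I)=(\operatorname{Inc}C-I)\cup(\Delta C-\Delta M).$$

**Theorem B.** *Let $P=[2]\times[n]$ with $n\ge2$. Put $h=(n-1)/2$ if $n$ is odd and $h=0$ otherwise. Put $t=1$ if $3\mid n$ and $t=0$ otherwise. The rowmotion orbits are exactly the following.*

**(a)** *The orbit $\{\emptyset,P\}$, and the orbit of $\{(1,1)\}$, which has size $n+3$.*

**(b)** *The orbits in which every set meets both rows. Of these, $h$ have size $(n+3)/2$, $t$ have size $(n+3)/3$, and the remaining*
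$$\tfrac12\Big(\tbinom n3-h\Big)+\tfrac13\Big(\tbinom{n-1}2-t\Big)$$
*have size $n+3$.*

**(c)** *For $n\ge7$, a further $\lfloor\frac13\binom{n-5}2\rfloor$ orbits of size $n+5$, and one of size $(n+5)/3$ if $n\equiv1\pmod3$.*

**(d)** *For $n\ge5$, one orbit for each set $R$ in Table 1, of the size shown. It contains the singleton $\{(1,x)\}$, $x>1$, exactly when $x\bmod 6\in R$. The orbit with $R=\emptyset$ contains $\{(1,n-2),(1,n-1)\}$. For smaller $n$ there are instead one orbit of size $6$ when $n=2$, one of size $20$ when $n=3$, and six of sizes $10,10,6,5,5,5$ when $n=4$.*

**Table 1.** The last three columns belong to the proof in Section 4.

| $n\bmod 6$ | $R$ | size | cycle of tracks | $\ell$ | $e$ |
|---|---|---|---|---|---|
| 0 | $\{2\}$ | $n^2+3n-5$ | $(A_2E_1E_2)$ | $3k-3$ | 13 |
| | $\{0,4\}$ | $n^2+n-12$ | $(A_0A_4^-E_0^-)$ | $3k-5$ | 18 |
| | $\{1,3,5\}$ | $n^2+n-13$ | $(A_1^-A_5A_3^-)$ | $3k-5$ | 17 |
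| 1 | $\{2,5\}$; $\{0,3\}$ | $n^2+2n-9$ | $(A_2A_5E_0)$; $(A_0A_3E_1)$ | $3k-3$ | 15 |
| | $\{1,4\}$ | $(2n^2+n-27)/3$ | $(A_1A_4^-)$ | $2k-3$ | 13 |
| | $\emptyset$ | $(n^2+2n-9)/3$ | $(E_2)$ | $k-1$ | 5 |
| 2 | $\{2,4\}$ | $n^2+3n-4$ | $(A_2^+A_4E_1^+)$ | $3k-1$ | 14 |
| | $\{0\}$; $\{1,3,5\}$ | $n^2+n-13$ | $(A_0E_0E_2)$; $(A_1A_3A_5)$ | $3k-3$ | 17 |
| 3 | $\{2,3,4,5\}$ | $2n^2+5n-13$ | $(A_2A_3A_4^-A_5E_1E_2)$ | $6k-7$ | 29 |
| | $\{0,1\}$ | $n^2-17$ | $(A_0^-A_1^-E_0^-)$ | $3k-6$ | 19 |
| 4 | $\{0\}$; $\{2\}$ | $(2n^2+4n-18)/3$ | $(A_0E_1)$; $(A_2E_0)$ | $2k-2$ | 10 |
| | $\{4\}$ | $(n^2+2n-6)/3$ | $(A_4)$ | $k-1$ | 6 |
| | $\{3\}$; $\{5\}$; $\emptyset$ | $(n^2+2n-9)/3$ | $(A_3)$; $(A_5)$; $(E_2)$ | $k-1$ | 5 |
| | $\{1\}$ | $(n^2-n-21)/3$ | $(A_1^-)$ | $k-2$ | 7 |
| 5 | $\{0,3,4,5\}$ | $2n^2+3n-21$ | $(A_0A_5^+A_4A_3E_0E_2)$ | $6k-5$ | 33 |
| | $\{1,2\}$ | $n^2+2n-9$ | $(A_1E_1^+A_2)$ | $3k-2$ | 15 |

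**Theorem C.** *If $n$ is odd, then $\operatorname{sc}$ sums to $0$ over every rowmotion orbit on $[2]\times[n]$.*

For $n=1$, rowmotion swaps $\emptyset$ with $P$ and swaps the two singletons. This settles that case, so we assume $n\ge2$.

### Previous work and what is new

Elder, Lafrenière, McNicholas, Striker and Welch [E] proved a longer global formula, from which [L] deduces Theorem A. They also conjectured Theorem C.

To my knowledge, the proofs of Theorems B and C in [L] are the only ones available. They start from a catalogue of seventeen transitions. They follow four separate families of orbits of size dividing $n+3$, then the orbits of size dividing $n+5$, then the quadratic orbits, with a separate parity analysis for each family. Completeness is checked against an enumeration formula from [E], and the cases $n\le9$ are computed separately.

The theorems are those of [L]; the contribution here is the proof.

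- One bijection with chord diagrams (Lemma 2) replaces the four families. It also makes the enumeration formula unnecessary.
- One move, equation (2), drives all the quadratic orbits.
- One identity (Lemma 4) replaces the separate parity analyses.
- Theorem A is proved without the formula of [E].

No outside result or machine computation is used.

Three ideas are borrowed. Following one-row sets around an orbit, and assembling long orbits from a weighted permutation, comes from [L]. In particular, Lemma 3 condenses and reproves their passages between low and high sets. Lemma 2 is modelled on the correspondence between *order ideal* rowmotion on $[2]\times[m]\times[n]$ and rotation of noncrossing partitions [CF, SW]. Proving homomesy by telescoping is standard; see [PR].

## 2. Proof of Theorem A

Since $I$ is interval-closed, $\nabla I-I$ is a filter, so it equals $\nabla C$. The right side of Theorem A is therefore
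$$K=U-\Delta M,\qquad\text{where $U$ is the ideal }\Delta C\cup(P-\nabla I).$$
We have $C\subseteq K$, because $\nabla C$ is disjoint from $I\supseteq M$.

We show by downward induction that $x\in\operatorname{Row}(I)$ if and only if $x\in K$. When $x$ is toggled, the current set is interval-closed. It agrees with $K$ strictly above $x$ and with $I$ weakly below $x$.

Suppose $x\in I$. Then $x$ stays exactly when it has an element of $I$ strictly below it and an element of $K$ strictly above it. Since $C\subseteq K\cap\nabla I\subseteq\Delta C$, the second condition says $x\in\Delta C$. So $x$ stays exactly when $x\in\Delta C-\operatorname{Min}I$. As $I\cap\Delta M=M$, this says $x\in K$.

Suppose $x\notin I$. Then $x$ is added unless there is a chain of one of two kinds.

- A chain $u<v<x$ with $u\in I$ and $v\notin I$. This exists exactly when $x\in\nabla C-C$, that is, when $x\notin U$.
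- A chain $x<v<u$ with $v\notin K$ and $u\in K$. Here $v\in U-K=\Delta M$, so $x\in\Delta M$. Conversely, if $x\in\Delta M$, there is such a chain with $v\in M$ and $u\in C$.

So $x$ is added exactly when $x\in K$. ∎

In particular, rowmotion swaps $\emptyset$ and $P$.

## 3. Rowmotion as rotation

Let $P=[2]\times[n]$ and write $(a,b]=\{a+1,\dots,b\}$. A *code* is an integer quadruple $q=(a,b,c,d)$ with
$$0\le a\le b\le d\le n,\qquad a\le c\le d.$$
It represents the set with upper row $\{2\}\times(a,b]$ and lower row $\{1\}\times(c,d]$.

The sets so represented are exactly the interval-closed ones. Indeed, each row must be an interval. When both rows are nonempty, the only further conditions are $a\le c$ and $b\le d$.

A set meeting both rows has a unique code, which we call *standard*. A nonempty set inside the lower row is *low*, and its standard code is $(c,c,c,d)$. A nonempty set inside the upper row is *high*, and its standard code is $(a,b,n,n)$.

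Put $\hat a=a$ if $a<c$, and $\hat a=-1$ if $a=c$. The following table defines a map $W$ from codes to codes. Its last column is used in Lemma 2.

| type of $q$ | $Wq$ if $d<n$ | $Wq$ if $d=n$ | chords of $q$ |
|---|---|---|---|
| I: $b<c$ | $(a+1,b+1,c+1,d+1)$ | $(a+1,b+1,a+1,c)$ | $\{a,b+1\},\ \{c,d+1\}$ |
| II: $c\le b<d$ | $(\hat a+1,b+1,c+1,d+1)$ | $(\hat a+1,b+1,c+1,b+1)$ | $\{c,b+1\},\ \{\hat a,d+1\}$ |
| III: $b=d$ | $(0,a,c+1,d+1)$ | $(0,a,0,c)$ | $\{c,b+1\},\ \{-1,a\}$ |

**Lemma 1.** *If $q$ is the standard code of $I\neq\emptyset$, then $Wq$ is a code of $\operatorname{Row}(I)$.*

*Proof.* Toggle the upper row from $n$ down to $1$, and then the lower row.

During the first sweep, the upper row may be empty or any interval $(r,s]$ with $r\le c$ and $s\le d$.

- If $b<d$, then $b+1$ is added. If $a<c$, the only other change is that $a+1$ is removed. If $a=c$, which includes the case of an empty upper row, nothing is removed and $a,\dots,1$ are added. The result is $(\hat a+1,b+1]$.
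- If $b=d$, then $b,\dots,a+1$ are removed and $a,\dots,1$ are added. The result is $(0,a]$.

Call the result $(a',b']$. It is empty only if $a'=b'=0$. So during the second sweep, the lower row may be empty or any interval $(r,s]$ with $r\ge a'$ and $s\ge b'$.

- If $d<n$, then $d+1$ is added and $c+1$ is removed, giving $(c+1,d+1]$.
- If $d=n$ and $c<b'$, then $n,\dots,b'+1$ and $c+1$ are removed, and nothing can be added. This gives $(c+1,b']$.
- If $d=n$ and $b'\le c$, then the whole (possibly empty) row is removed and $c,\dots,a'+1$ are added. This gives $(a',c]$.

Combining the two sweeps gives the table. ∎

Label the vertices of a regular $(n+3)$-gon by $-1,0,\dots,n+1$, read modulo $n+3$. A *diagram* is an inscribed triangle or a pair of disjoint chords, where sides of the polygon count as chords. The diagram of a code is given by the last column of the table. If the two chords listed share an endpoint, we take the triangle they span.

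**Lemma 2.** *This is a bijection from codes to diagrams. It carries $W$ to the rotation $v\mapsto v+1$.*

*Proof.* First consider diagrams avoiding the vertex $-1$. Type I gives each triangle and each side-by-side pair once, as $a<b+1\le c<d+1$. Type II with $a<c$ gives each nested pair once, as $a<c<b+1<d+1$.

A diagram using $-1$ has exactly one segment $\{c,b+1\}$ avoiding $-1$, where $c\le b$. The vertex $-1$ is joined to a vertex after $b+1$ (type II with $a=c$), or to a vertex before $c$ (type III with $a<c$), or to both $c$ and $b+1$ (type III with $a=c$). This proves bijectivity.

If $d<n$ and $q$ has type I, II or III, then $Wq$ has type I, II or I respectively, and the table shows that every endpoint increases by $1$.

Now let $d=n$, so that the endpoint $d+1$ should move to $-1$. If $q$ has type II, then $Wq$ has type III, with chords $\{c+1,b+2\}$ and $\{\hat a+1,-1\}$, as required. Otherwise $Wq$ has the form $(r,s,r,c)$. The diagram of such a code is given by $\{r,s+1\}$ and $\{c+1,-1\}$, including in the triangle case $s=c$. Taking $(r,s)=(a+1,b+1)$ in type I and $(r,s)=(0,a)$ in type III gives the rotated chords. ∎

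For example, when $n=5$ we have $(1,2,4,5)\mapsto(2,3,2,4)\mapsto(0,4,3,5)$. The diagrams are $\{1,3\},\{4,6\}$, then $\{2,4\},\{5,-1\}$, then $\{3,5\},\{6,0\}$.

Thus rowmotion is rotation, except that whenever a row becomes empty the code must be reset to the standard one.

**Proof of Theorem B(b).** Call a diagram *inner* if it uses no side of the polygon. A code with $a=b$ has the side $\{b,b+1\}$ in its diagram, and a code with $c=d$ has the side $\{c,c+1\}$. So all rotations of an inner diagram represent sets meeting both rows, and these sets form a rowmotion orbit.

Conversely, an orbit in which every set meets both rows is a full rotation class of diagrams. If these were not inner, one of them would contain $\{0,1\}$. But the larger end of a segment avoiding $-1$ is $b+1$ or $d+1$. This would force $b=0$, making the upper row empty.

It remains to count rotation classes of inner diagrams, which we do by recording arc lengths.

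A pair of diagonals gives a tuple $(u_1,v_1,u_2,v_2)$ with $u_i\ge2$, $v_i\ge1$ and sum $n+3$, up to exchanging its halves. There are $\binom n3$ such tuples. Exactly $h$ are fixed by the exchange, and these give classes of size $(n+3)/2$.

A triangle gives a triple $(u_1,u_2,u_3)$ with $u_i\ge2$ and sum $n+3$, up to cyclic shift. There are $\binom{n-1}2$ such triples. Exactly $t$ are constant, and these give classes of size $(n+3)/3$.

All other classes have size $n+3$. ∎

## 4. The remaining orbits

Write $L(x,y)=\{1\}\times\{x,\dots,x+y-1\}$, where $x,y\ge1$ and $x+y\le n+1$. Put $z=n+5-x-y$, so that $z\ge4$.

**Lemma 3.** *Every orbit containing a high set contains a low set. The next low set after $L(x,y)$ occurs $z$ steps later and is*
$$L(z,x)\ \text{ if }y\ge4,\qquad L(4-y,\,n-x)\ \text{ if }y\le3,\tag{1}$$
*with two exceptions: $L(1,1)$ returns to itself in $n+3$ steps, and $L(n,1)$ goes to $L(1,n)$ in $2$ steps.*

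*Proof.* Put $a=n+1-x-y$ and $b=n+1-y$. The standard code of $L(x,y)$ has type II. After $j$ steps, for $1\le j\le a$, the code is
$$(j-1,\ x-1+j,\ x-1+j,\ x+y-1+j).$$
After $a+1$ steps it is $(a,b,b,b)$, which represents a high set. Every high set arises in this way, which proves the first claim.

Reset the code to $(a,b,n,n)$. The next three codes are:
$$\begin{array}{llll}
y\ge3:&(a+1,b+1,a+1,n),&(0,b+2,a+2,b+2),&\begin{cases}(0,0,a+3,b+3)&y\ge4,\\(0,0,0,a+2)&y=3;\end{cases}\\[10pt]
y=2:&(a+1,n,a+1,n),&(0,a+1,0,a+1),&(0,0,1,a+2);\\[4pt]
y=1:&(0,a,0,n),&(0,a+1,1,a+1),&\begin{cases}(0,0,2,a+2)&x>1,\\(0,0,0,1)&x=1.\end{cases}
\end{array}$$
If $(x,y)=(n,1)$, then $a=0$ and we stop at the first code, which represents $L(1,n)$. In every other case the first two sets meet both rows. The third is the stated low set, reached after $a+4=z$ steps in all. ∎

This proves Theorem B(a). It also shows that every orbit outside (a) and (b) contains a low set. So it suffices to find the cycles of the return map in Lemma 3.

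**Proof of Theorem B(c).** Low sets with $x,y\ge4$ exist for $n\ge7$. They correspond to the $\binom{n-5}2$ triples $(x,y,z)$ with entries at least $4$ and sum $n+5$. On these, (1) is the cyclic shift $(x,y,z)\mapsto(z,x,y)$, and it takes $z$ steps. Each 3-cycle gives an orbit of size $n+5$. A constant triple exists exactly when $n\equiv1\pmod 3$, and it gives an orbit of size $(n+5)/3$. ∎

**Proof of Theorem B(d).** Abbreviate $L(x,y)$ to $(x,y)$, and call it *short* if $y\le3$ and $(x,y)\ne(1,1)$. If $x\le3$ and $y\ge4$, the next low set is short. So the orbits not yet listed are exactly those containing a short set.

For $n=2$ and $n=3$, Lemma 3 gives the single cycles
$$(2,1)\xrightarrow{2}(1,2)\xrightarrow{4}(2,1),\qquad
(3,1)\xrightarrow{2}(1,3)\xrightarrow{4}(1,2)\xrightarrow{5}(2,2)\xrightarrow{4}(2,1)\xrightarrow{5}(3,1),$$
of total lengths $6$ and $20$.

Let $n\ge5$. If $(x,y)$ is short and $x\le n-4$, two applications of (1) give the next short set:
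$$(x,y)\longmapsto(x+y+1,\ 4-y)\qquad\text{in }z+(x+y+1)=n+6\text{ steps}.\tag{2}$$
This move advances the midpoint of the interval by $3$. It runs along nine *tracks*, which partition the short sets:

- $A_i$, for $i$ modulo $6$, consists of the short sets $(x,1)$ with $x\equiv i$ and $(x,3)$ with $x\equiv i+2\pmod 6$.
- $E_j$, for $j$ modulo $3$, consists of the sets $(x,2)$ with $x\equiv j\pmod3$.

There are nine short sets with $x\ge n-3$, one at the end of each track. Lemma 3 sends each to the start of a track, as follows. In the first line the route is $(n,1)\to(1,n)\to(4,1)$.

| end of track | next short set | tracks | steps |
|---|---|---|---|
| $(n,1)$ | $(4,1)$ | $A_n\to A_4$ | 6 |
| $(n-1,1)$ | $(3,1)$ | $A_{n-1}\to A_3$ | 5 |
| $(n-2,1)$ | $(3,2)$ | $A_{n-2}\to E_0$ | 6 |
| $(n-3,1)$ | $(3,3)$ | $A_{n-3}\to A_1$ | 7 |
| $(n-2,3)$ | $(1,2)$ | $A_{n-4}\to E_1$ | 4 |
| $(n-3,3)$ | $(1,3)$ | $A_{n-5}\to A_5$ | 5 |
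| $(n-1,2)$ | $(2,1)$ | $E_{n-1}\to A_2$ | 4 |
| $(n-2,2)$ | $(2,2)$ | $E_{n-2}\to E_2$ | 5 |
| $(n-3,2)$ | $(2,3)$ | $E_n\to A_0$ | 6 |

The orbits correspond to the cycles of this permutation of the tracks. Substituting $n\bmod6$ gives the cycles in Table 1. The set $R$ lists the indices of the tracks $A_i$ in a cycle. When $n\equiv1\pmod3$, the cycle $(E_2)$ contains $L(n-2,2)$, as claimed.

To find the sizes, note the following.

> $(*)$ The track $A_i$ has one member with midpoint $p$ for each $p\equiv i\pmod3$ with $1<p<n$. This member has $y=1$ if $p\equiv i\pmod 2$, and $y=3$ otherwise. The only other member is $(n,1)$, present when $i\equiv n\pmod6$.

The track $E_j$ has one member for each $x\equiv j\pmod 3$ with $1\le x<n$. Hence each track has $k=\lfloor n/3\rfloor$ members, except that those marked $\pm$ in Table 1 have $k\pm1$.

For a cycle of tracks, let $\ell$ be its number of short sets minus its number of tracks. This is the number of moves (2) in the cycle. Let $e$ be the sum of its entries in the "steps" column. The orbit then has size
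$$\ell(n+6)+e,$$
which gives the sizes in Table 1.

For $n=4$ the same argument applies, except that $A_1$ is empty and the fourth line of the table above is absent. The other six cycles for $n\equiv4\pmod 6$ have sizes $10,10,6,5,5,5$. ∎

## 5. Proof of Theorem C

Let $n$ be odd and write $\varepsilon_r=(-1)^r$. For any code $q=(a,b,c,d)$ of $I$,
$$2\operatorname{sc}(I)=\sigma(q):=-\varepsilon_a+\varepsilon_b+\varepsilon_c-\varepsilon_d .$$
Define
$$g(q)=\begin{cases}\varepsilon_{a+c}+\varepsilon_{b+d}&\text{if }c\le b,\\-\varepsilon_{a+d}-\varepsilon_{b+c}&\text{if }b<c.\end{cases}$$

**Lemma 4.** *Every code $q$ satisfies $\sigma(q)+\sigma(Wq)=g(Wq)-g(q)$.*

*Proof.* Substitute the definition of $W$ and use $\varepsilon_n=-1$. Both sides take the following values.

| type | $d<n$ | $d=n$ |
|---|---|---|
| I | $0$ | $1-\varepsilon_a$ |
| II | $\varepsilon_{\hat a}-\varepsilon_a$ | $\varepsilon_{\hat a}-\varepsilon_a+1+\varepsilon_b$ |
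| III | $\varepsilon_b-1$ | $0$ |

∎

Since $\operatorname{sc}(\emptyset)=\operatorname{sc}(P)=0$, consider any other orbit $\mathcal O$. Sum Lemma 4 over the standard codes of its members. By Lemma 1, the left side is $4\sum_{I\in\mathcal O}\operatorname{sc}(I)$. The right side telescopes, except where a code is reset. In particular, the sum is zero for all orbits in (b).

By the proof of Lemma 3, a high set is reached with code $(a,b,b,b)$ and a low set with code $(0,0,c,d)$. These are already standard if $b=n$ or $c=0$, respectively. Otherwise the resets contribute
$$\begin{aligned}g(a,b,b,b)-g(a,b,n,n)&=(1-\varepsilon_a)(1-\varepsilon_b),\\ g(0,0,c,d)-g(c,c,c,d)&=-(1+\varepsilon_c)(1+\varepsilon_d).\end{aligned}$$
Therefore
$$\sum_{I\in\mathcal O}\operatorname{sc}(I)=\#\{\text{high }(a,b]\in\mathcal O:\ a,b\text{ odd},\ b<n\}-\#\{\text{low }(c,d]\in\mathcal O:\ c,d\text{ even},\ c>0\}.$$

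Charge to each $L(x,y)\in\mathcal O$ the contributions of the next high set and the next low set. Both appear in the proof of Lemma 3, where $b=n+1-y$ and $a=b-x$.

- If $y\ge4$, they are $(a,b]$ and $(a+3,b+3]$, and their contributions cancel.
- If $y=3$, then $b=n-2$ and $c=0$. The charge is $+1$ for even $x$, and $0$ otherwise.
- If $y=2$, then $b$ is even and $c=1$. The charge is $0$.
- If $y=1$, then $b=n$. The low set is $(2,n-x+2]$ if $1<x<n$, and has $c=0$ otherwise. The charge is $-1$ for odd $x$ with $1<x<n$, and $0$ otherwise.

So the only charged sets are the short sets whose midpoint is an odd integer $p$ with $1<p<n$. The charge is $+1$ if $y=3$ and $-1$ if $y=1$. This proves the theorem for the orbits in (a) and (c). It also proves it for $n=3$, where no such $p$ exists.

For $n\ge5$, let $\nu_i$ be the number of odd $p\equiv i\pmod3$ with $1<p<n$. By $(*)$, the track $A_i$ has total charge $(-1)^i\nu_i$. So an orbit in Table 1 satisfies
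$$\sum_{I\in\mathcal O}\operatorname{sc}(I)=\sum_{i\in R}(-1)^i\nu_i .$$
The terms $i$ and $i+3$ cancel whenever both occur. By Table 1, what remains is $0$ for $n\equiv1$, $\pm(\nu_0-\nu_1)$ for $n\equiv3$, and $\pm(\nu_1-\nu_2)$ for $n\equiv5\pmod6$. The reflection $p\mapsto n+1-p$ shows that $\nu_i=\nu_{n+1-i}$, so these differences vanish as well. ∎
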